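\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\D}{\mathbb D}
\newcommand{\NN}{\mathbf N}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ad}{ad}

\title{On Pansu's theorem for singular measures in Carnot groups:\\ optimal directions of differentiability}
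\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
Alberti and Marchese proved that the decomposability bundle of a measure on $\R^n$ consists exactly of the directions along which all Lipschitz functions are differentiable almost everywhere. The differentiability half of their theorem is known in Carnot groups. We settle the optimality half: it is true for horizontal directions, and it is false in general in every non-Abelian Carnot group.

More precisely, for an arbitrary Radon measure we construct a Lipschitz function that almost everywhere has no derivative along any direction outside the \emph{normal closure} of the decomposability bundle. For doubling measures we prove that all Lipschitz functions are differentiable along this normal closure. For asymptotically doubling measures we define, by means of tangent measures, a new bundle of directions of differentiability. We show that it is optimal in all groups of step two, and in any step when the tangent measures have a subgroup as their common support.

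\section{Introduction}

A Lipschitz function on $\R^n$ is differentiable Lebesgue almost everywhere. With respect to a singular measure $\mu$ only a part of the derivative survives, and Alberti and Marchese determined which part. They associated to $\mu$ its \emph{decomposability bundle} $V(\mu,x)$, the smallest field of subspaces that contains the tangents to every family of curves seen by $\mu$, and proved the following result.

\begin{theorem}[{\cite[Theorem 1.1]{AM}}]\label{thm:AM}
Let $\mu$ be a finite Radon measure on $\R^n$.
\begin{itemize}
\item[(i)] Every Lipschitz function is differentiable along $V(\mu,x)$ at $\mu$-almost every $x$.
\item[(ii)] There is a Lipschitz function that, at $\mu$-almost every $x$, is not differentiable along any $v\notin V(\mu,x)$.
\end{itemize}
\end{theorem}

Item (ii) says that (i) is sharp. It is also one of the two ingredients of the converse of Rademacher's theorem obtained in \cite{DPR}.

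In a Carnot group $\G$ the role of Rademacher's theorem is played by Pansu's theorem \cite{Pansu}. We refer to Section \ref{sec:prel} for the notation. For $f:\G\to\R$, $x,w\in\G$ and $t>0$ we set
\[
\Delta_tf(x,w):=\frac{f(x\,\delta_tw)-f(x)}{t},
\]
and we say that $f$ is \emph{differentiable at $x$ along $w$} if $\Delta_tf(x,w)$ has a limit as $t\to0^+$. Every element of the group is a direction in this sense, horizontal or not.

De Philippis, Marchese, Merlo, Pinamonti and Rindler \cite{DMMPR} defined the decomposability bundle $\V(\mu,x)$ of a Radon measure on $\G$. It is the subgroup generated by the horizontal directions of the curves seen by $\mu$. They proved the analogue of (i), and the converse of Pansu's theorem; see Theorem \ref{thm:DMMPR}. Earlier, differentiability on submanifolds of Heisenberg groups had been studied in \cite{JNGV}. More recently, decomposability bundles have been developed in Banach spaces \cite{CES}. As far as we know, item (ii) has no counterpart in Carnot groups so far. This leaves the following problem, which is the subject of the paper.

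\medskip
\emph{Is $\V(\mu,x)$ the set of all the directions along which every Lipschitz function on $\G$ is differentiable $\mu$-almost everywhere? If not, what is this set?}

\subsection{The collapsing bundle}

It turns out that the answer is not determined by the curves alone. Two cosets of a non-normal subgroup can be very close at one place and far apart at another. Thus a Lipschitz function that is constant on many cosets may be forced to be constant in additional directions. The next two definitions measure this effect.

\begin{definition}[Normal closure]
If $\V\subseteq\W$ are homogeneous subgroups, $\NN_{\W}(\V)$ denotes the smallest normal homogeneous subgroup of $\W$ that contains $\V$. We write $\NN(\mu,x):=\NN_\G(\V(\mu,x))$.
\end{definition}

A Radon measure $\mu$ is \emph{asymptotically doubling} if $\limsup_{t\to0}\mu(B(x,2t))/\mu(B(x,t))<\infty$ for $\mu$-almost every $x$. We denote by $\mathscr S(\mu,x)$ the family of the supports of its tangent measures at $x$.

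\begin{definition}[Collapsing bundle]\label{def:D}
Let $\mu$ be asymptotically doubling. For $S\in\mathscr S(\mu,x)$, let $d_S$ be the largest pseudodistance on $\G$ such that
\[
d_S\le d,\qquad\text{and}\qquad d_S(y,yv)=0\quad\text{for all }y\in S,\ v\in\V(\mu,x).
\]
The \emph{collapsing bundle} of $\mu$ is
\[
\D(\mu,x):=\{w\in\G:\ d_S(y,yw)=0\text{ for all }S\in\mathscr S(\mu,x)\text{ and all }y\in S\}.
\]
\end{definition}

For $\mu$-almost every $x$ the set $\D(\mu,x)$ is closed and invariant under dilations, and
\[
\V(\mu,x)\subseteq\D(\mu,x)\subseteq\NN(\mu,x).
\]
The second inclusion holds because the distance from $\NN(\mu,x)$ is $1$-Lipschitz and constant on every coset $y\V(\mu,x)$. In $\R^n$ the three bundles coincide.

\subsection{Results}

The first result concerns arbitrary measures on arbitrary Carnot groups.

\begin{theorem}[Non-differentiability]\label{thm:N}
Let $\mu$ be a Radon measure on a Carnot group $\G$. There is a Lipschitz function $f:\G\to\R$ that, at $\mu$-almost every $x$, is not differentiable along any $w\notin\NN(\mu,x)$.
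\end{theorem}

The groups $\V(\mu,x)$ and $\NN(\mu,x)$ have the same first layer. Hence Theorem \ref{thm:AM}(ii) is true in every Carnot group \textbf{for horizontal directions}. The next theorem deals with the remaining directions. Here $\pi:\G\to\g_1$ is the projection on the first layer.

\begin{theorem}[Optimal differentiability]\label{thm:D}
Let $\mu$ be an asymptotically doubling Radon measure on a Carnot group $\G$.
\begin{itemize}
\item[(i)] For every Lipschitz $f:\G\to\R$ and $\mu$-almost every $x$ there is $a(x)\in\g_1$ such that
\[
f(xw)=f(x)+\langle a(x),\pi(w)\rangle+o(\|w\|),\qquad\text{as }\D(\mu,x)\ni w\to e.
\]
\item[(ii)] If $\G$ has step at most two, there is a Lipschitz function that, at $\mu$-almost every $x$, is not differentiable along any $w\notin\D(\mu,x)$.
\item[(iii)] Let $\G$ have any step, and assume that for $\mu$-almost every $x$ there is a homogeneous subgroup $\W(x)$ with $\mathscr S(\mu,x)=\{\W(x)\}$. Then the conclusion of (ii) holds, and for $\mu$-almost every $x$
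\[
\V(\mu,x)\subseteq\W(x),\qquad \D(\mu,x)=\NN_{\W(x)}(\V(\mu,x)).
\]
\end{itemize}
\end{theorem}

Item (iii) applies to the $\mathscr P$-rectifiable measures of \cite{Merlo}. It also applies, with $\W(x)=\G$, to every nonzero measure that is doubling on all the balls of $\G$. The latter case shows that Theorem \ref{thm:N} is sharp, and it answers the first part of the problem.

\begin{corollary}\label{cor:fail}
Let $V\subseteq\g_1$ be a subspace, and let $\V$ be the subgroup generated by $\exp V$. There is a doubling measure $\mu$ on $\G$ such that $\V(\mu,x)=\V$ almost everywhere, and every Lipschitz function is differentiable $\mu$-almost everywhere along all the elements of $\NN_\G(\V)$.

Consequently, the decomposability bundle satisfies the analogue of Theorem \ref{thm:AM}(ii) for all Radon measures on $\G$ \textbf{if and only if $\G$ is Abelian}.
\end{corollary}

The gap can be large. If $\dim\g_1=2$ and $V$ is a line, then $\V$ has dimension one while $\NN_\G(\V)$ has codimension one.

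Let us describe the proofs. The non-differentiable functions are sums of small oscillations whose gradients are concentrated on sets of small measure. This is the scheme of \cite{AM,Bate,Schioppa}, and it is combined with blow-ups in \cite{CES}. We make the gradients small by a duality argument with normal currents, in the spirit of \cite{BCJ} and \cite[Section 6]{AM}; related approximation results in metric spaces are in \cite{BES}. The new task is to produce oscillations in non-horizontal directions that are almost invariant along $\V(\mu,x)$. For Theorem \ref{thm:N} we lift them from the quotient by the normal closure. For Theorem \ref{thm:D} we build them on a tangent measure, and we bound the cost of cutting them off by using the polynomial growth of that measure. Finally, the normality in (iii) is a metric version of the Mautner phenomenon \cite{Moore}.

We point out two limits of the results. First, for measures covered neither by (ii) nor by (iii) we do not identify the optimal set of directions: we only know that it lies between $\V(\mu,x)$, or $\D(\mu,x)$ when this is defined, and $\NN(\mu,x)$. Second, as in Theorem \ref{thm:AM}, our functions are real-valued. The non-differentiability statements pass to any nontrivial Carnot target, by mapping into a horizontal line, but we do not claim (i) for non-Abelian targets.

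\section{Preliminaries}\label{sec:prel}

\subsection{Carnot groups}

We fix a Carnot group $\G$, with identity $e$, stratified Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$, dilations $\delta_t$ and homogeneous dimension $Q$. We fix a scalar product on $\g_1$, we let $d$ be the associated left-invariant Carnot--Carath\'eodory distance, and we set $\|w\|:=d(e,w)$. The balls $B(x,r)$ are closed. The map $\pi(\exp(X_1+\dots+X_s)):=X_1$ is a $1$-Lipschitz homomorphism onto $\g_1$, and $\|\exp\xi\|=|\xi|$ for $\xi\in\g_1$.

A \emph{homogeneous subgroup} is a closed subgroup invariant under dilations or, equivalently, the exponential of a graded subalgebra. The Lie algebra of $\NN_\W(\V)$ is the ideal of $\mathrm{Lie}(\W)$ generated by $\mathrm{Lie}(\V)$.

We write $\nabla u\in\g_1$ for the horizontal gradient. A smooth $u$ is $L$-Lipschitz if and only if $|\nabla u|\le L$, and $\Delta_tu(x,w)\to\langle\nabla u(x),\pi(w)\rangle$ locally uniformly. By group convolution, a compactly supported Lipschitz function is a uniform limit of smooth functions with no larger Lipschitz constant, supported in any given neighbourhood of its support. If $f$ is $L$-Lipschitz, then so is $\Delta_tf(x,\cdot)$.

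For a Lipschitz curve $\gamma:[0,1]\to\G$ we set $\dot\gamma:=(\pi\circ\gamma)'$. By \cite{Pansu}, for almost every $\tau$,
\begin{equation}\label{eq:pansu}
\delta_{1/t}\big(\gamma(\tau)^{-1}\gamma(\tau+t)\big)\to\exp\dot\gamma(\tau),\qquad\text{as }t\to0^+.
\end{equation}

\subsection{Plans and the decomposability bundle}

A \emph{plan} is a finite Borel measure $\eta$ on $C([0,1];\G)$, concentrated on Lipschitz curves, for which the measure $m_\eta:=\int\gamma_\#(|\dot\gamma|\,d\tau)\,d\eta(\gamma)$ is finite. A property holds \emph{along $\eta$ in $A$} if it holds for $\eta$-almost every $\gamma$ and almost every $\tau\in\gamma^{-1}(A)$.

\begin{definition}[Decomposability bundle, \cite{DMMPR}]
Let $\mu$ be a Radon measure on $\G$. We denote by $V(\mu,\cdot)$ the Borel field of subspaces of $\g_1$ that is minimal, up to $\mu$-null sets, with the following property: if $\eta$ is a plan, $A$ is Borel and $m_\eta\llcorner A\ll\mu$, then $\dot\gamma\in V(\mu,\gamma)$ along $\eta$ in $A$. We let $\V(\mu,x)$ be the homogeneous subgroup generated by $\exp V(\mu,x)$, and $P_x$ the orthogonal projection of $\g_1$ on $V(\mu,x)$.
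\end{definition}

One can equally use fragments of curves, since $\G$ is geodesic. By Chow's theorem every element of $\V(\mu,x)$ is a finite product of elements of $\exp V(\mu,x)$.

\begin{theorem}[\cite{DMMPR}]\label{thm:DMMPR}
Let $\mu$ be a Radon measure on $\G$. For every Lipschitz $f:\G\to\R$ and $\mu$-almost every $x$ there is $a(x)\in V(\mu,x)$ such that
\[
f(xv)=f(x)+\langle a(x),\pi(v)\rangle+o(\|v\|),\qquad\text{as }\V(\mu,x)\ni v\to e.
\]
Moreover, if $\V(\mu,x)=\G$ for $\mu$-almost every $x$, then $\mu$ is absolutely continuous with respect to the Haar measure.
\end{theorem}

We also need Smirnov's decomposition, in the following form.

\begin{proposition}\label{prop:smirnov}
Let $T=\vec T\,|T|$ be a compactly supported finite $\g_1$-valued measure such that $|\int\langle\nabla u,dT\rangle|\le C\|u\|_\infty$ for all $u\in C_c^\infty(\G)$. Then there is a plan $\eta$ with $m_\eta=|T|$, with $\dot\gamma=|\dot\gamma|\,\vec T(\gamma)$ along $\eta$ in $\G$, and with
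\[
\int\langle\nabla u,dT\rangle=\int\big(u(\gamma(1))-u(\gamma(0))\big)\,d\eta(\gamma),\qquad\text{for all }u\in C_c^\infty(\G).
\]
\end{proposition}

\begin{proof}
In exponential coordinates $T$ is a compactly supported Euclidean vector measure whose divergence is a finite measure. By \cite{Smirnov} it is a superposition of Lipschitz curves without cancellation of mass. Hence almost all these curves run in $\supp T$, with velocity a nonnegative multiple of the polar vector of $T$. They are thus horizontal and Lipschitz for $d$, and the formulae follow.
\end{proof}

\subsection{Tangent measures}\label{sub:tan}

Let $\mu$ be asymptotically doubling. Then Vitali's covering theorem and Lebesgue's differentiation theorem hold for $\mu$, see \cite[Section 3.4]{HKST}. For $x\in\supp\mu$ we set
\[
\Phi_{x,t}(y):=\delta_{1/t}(x^{-1}y),\qquad \mu_{x,t}:=\frac{(\Phi_{x,t})_\#\mu}{\mu(B(x,t))}.
\]
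We let $\Tan(\mu,x)$ be the set of the weak limits of $\mu_{x,t_j}$ with $t_j\to0$, and $\mathscr S(\mu,x):=\{\supp\nu:\nu\in\Tan(\mu,x)\}$. Since $t\mapsto\mu_{x,t}$ is right-continuous, the $t_j$ can be taken rational.

We call $x\in\supp\mu$ a \emph{doubling point} if $\limsup_{t\to0}\mu(B(x,2t))/\mu(B(x,t))<\infty$. At such a point the following facts are immediate. Every sequence $\mu_{x,t_j}$ with $t_j\to0$ has a convergent subsequence. Every $\nu\in\Tan(\mu,x)$ satisfies $e\in\supp\nu$ and, for some $C,q>0$,
\begin{equation}\label{eq:growth}
\nu(B(e,R))\le CR^q,\qquad\text{for all }R\ge1.
\end{equation}
The family $\mathscr S(\mu,x)$ is invariant under dilations, and then so is $\D(\mu,x)$.

\section{Construction of non-differentiable functions}\label{sec:constr}

\textbf{In this section $\mu$ is an arbitrary Radon measure on $\G$.}

\medskip
Our goal is Theorem \ref{thm:N}. We first show that the part of a gradient which is orthogonal to $V(\mu,x)$ can be removed, in $L^1(\mu)$, by a uniformly small perturbation. This lets us add infinitely many oscillations while keeping the Lipschitz constant bounded, see Proposition \ref{prop:sum}. The first lemma is stated in a form that will also be applied to tangent measures.

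\begin{lemma}\label{lem:flat}
Let $\sigma$ be a Radon measure on $\G$, $\Omega$ a bounded open set, $P$ an orthogonal projection in $\g_1$, and $\varrho:\G\to[0,1]$ a Borel function. Let $g$ be $1$-Lipschitz with compact support in $\Omega$, and assume that
\begin{equation}\label{eq:ug}
|(g\circ\gamma)'|\le\varrho(\gamma)|\dot\gamma|+|\dot\gamma-P\dot\gamma|
\end{equation}
along $\eta$ in $A$, whenever $m_\eta\llcorner A\ll\sigma$. Then for every $\theta>0$ there is $u\in C_c^\infty(\Omega)$ such that
\[
|u-g|<\theta,\qquad|\nabla u|<2,\qquad\int|P\nabla u|\,d\sigma<\int_\Omega\varrho\,d\sigma+\theta.
\]
\end{lemma}

\begin{proof}
Set $I:=\int_\Omega\varrho\,d\sigma$. In the Banach space $C_0(\Omega)\times C_0(\Omega;\g_1)\times L^1(\sigma\llcorner\Omega;P\g_1)$ consider the subspace $\{(u,\nabla u,P\nabla u):u\in C_c^\infty(\Omega)\}$, and the product of the open balls with centres $g,0,0$ and radii $\theta,2,I+\theta$. Suppose that these two sets are disjoint. By the Hahn--Banach theorem there are finite measures $\lambda$ and $M$ on $\Omega$, respectively real and $\g_1$-valued, and $\beta\in L^\infty(\sigma\llcorner\Omega;P\g_1)$, not all zero, such that, setting $T:=M+\beta\sigma$,
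\begin{equation}\label{eq:HB}
\int u\,d\lambda=\int\langle\nabla u,dT\rangle\quad\text{for }u\in C_c^\infty(\Omega),\qquad
\int g\,d\lambda\ge\theta\|\lambda\|+2\|M\|+(I+\theta)\|\beta\|_\infty.
\end{equation}
Take $\zeta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\supp g$. For smooth $u$ we have $\int\zeta\langle\nabla u,dT\rangle=\int\zeta u\,d\lambda-\int u\langle\nabla\zeta,dT\rangle$, so Proposition \ref{prop:smirnov} applies to $\zeta T$ and gives a plan $\eta$. Approximating $g$ uniformly by smooth functions supported in $\{\zeta=1\}$, we get
\[
\int g\,d\lambda=\int\!\!\int_0^1(g\circ\gamma)'\,d\tau\,d\eta(\gamma).
\]
Write $M=\alpha\sigma+M^s$ with $M^s\perp\sigma$, and choose a Borel set $A\subseteq\Omega$ with $\sigma(\Omega\setminus A)=|M^s|(A)=0$. Then $m_\eta\llcorner A\ll\sigma$. We use \eqref{eq:ug} in $A$ and $|(g\circ\gamma)'|\le|\dot\gamma|$ outside $A$. Since $P\beta=\beta$, we obtain
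\[
\int g\,d\lambda\le\int_A\big(\varrho|\alpha+\beta|+|\alpha-P\alpha|\big)\,d\sigma+\|M^s\|\le I\|\beta\|_\infty+2\|M\|.
\]
Comparison with \eqref{eq:HB} gives $\lambda=0$ and $\beta=0$, and then $M=0$. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:flat}
If $g$ is smooth, then \eqref{eq:ug} holds with $\sigma=\mu$, $P$ the identity and $\varrho(x)=|P_x\nabla g(x)|$, by the definition of $V(\mu,x)$. In this case the lemma gives $\int|\nabla u|\,d\mu<\int|P_x\nabla g|\,d\mu+\theta$.
\end{remark}

\begin{definition}[Flexible triples]\label{def:flex}
Let $E$ be a bounded Borel set, $w\in\G$ and $c>0$. The triple $(E,w,c)$ is \emph{flexible} if for every $\eps>0$ there is $\kappa>0$ with the following property. For every compact $K\subseteq E$ with $\mu(K)\ge\eps$, every open $\Omega\supseteq K$ and every $r>0$, there is $g\in C_c^\infty(\Omega)$ with $|g|\le r$ and $|\nabla g|\le1$ such that the set
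\[
W:=\{x\in K:\ |\Delta_tg(x,w)|>c\text{ for some }t>0\}
\]
satisfies $\mu(W)\ge\kappa$ and $\int|P_x\nabla g|\,d\mu\le\eps\mu(W)$.
\end{definition}

Any $t$ as above is smaller than $2r/c$. We set
\[
\osc_\theta f(x,w):=\sup_{0<t,t'<\theta}|\Delta_tf(x,w)-\Delta_{t'}f(x,w)|,\qquad \osc f(x,w):=\lim_{\theta\to0}\osc_\theta f(x,w).
\]
If $f$ is continuous and $\osc_\theta f(\cdot,w)>b$ on a compact set, then finitely many pairs $(t,t')$ witness this inequality with a uniform margin. Hence it persists under sufficiently small uniform perturbations of $f$. We refer to this fact as \emph{stability}.

\begin{lemma}\label{lem:step}
Let $(E,w,c)$ be flexible, $\Omega$ bounded and open, $\theta>0$, and $f\in C^\infty(\G)$ with $|\nabla f|\le3$. There are $\tilde f\in f+C_c^\infty(\Omega)$ and a compact set $C$ such that
\begin{gather*}
|\tilde f-f|\le\theta,\qquad|\nabla\tilde f|\le3,\qquad\int|\nabla(\tilde f-f)|\,d\mu\le\theta,\\
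\osc_\theta\tilde f(\cdot,w)>c/2\ \text{ on }C,\qquad\mu\big((E\cap\Omega\cap\{|\nabla\tilde f|<1\})\setminus C\big)\le\theta.
\end{gather*}
\end{lemma}

\begin{proof}
Fix $0<\eps\le\theta$ with $32\eps\|w\|\le c$ and $8\eps\mu(E)\le\theta$, and let $\kappa$ be as in Definition \ref{def:flex}. Starting from $f_0=f$ and $C_0=\emptyset$, we construct $f_j\in f+C_c^\infty(\Omega)$ and compact sets $C_j\subseteq E$ such that
\begin{equation}\label{eq:ind}
\begin{gathered}
\|f_j-f\|_\infty<\theta,\qquad|\nabla f_j|\le3,\qquad\int|\nabla(f_j-f)|\,d\mu\le8\eps\mu(C_j),\\
\osc_\theta f_j(\cdot,w)>c/2\ \text{ on }C_j.
\end{gathered}
\end{equation}
Set $\Omega_j:=\Omega\cap\{|\nabla f_j|<1\}$. If $\mu((E\cap\Omega_j)\setminus C_j)\le\theta$ we stop, and $f_j,C_j$ are as required. Otherwise we take a compact $K\subseteq(E\cap\Omega_j)\setminus C_j$ with $\mu(K)\ge\eps$. Choose $r>0$ so small that $2r/c\le\theta$, that $\osc_{2r/c}f_j(\cdot,w)\le c/4$ on $K$, and that the first and the last inequality in \eqref{eq:ind} survive perturbations of size $2r$.

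Let $g$ and $W$ be given by Definition \ref{def:flex} for $K,\Omega_j,r$. By Remark \ref{rem:flat} there is $u\in C_c^\infty(\Omega_j)$, as close to $g$ as we wish, with $|\nabla u|<2$ and $\int|\nabla u|\,d\mu\le2\eps\mu(W)$. We take it so close that $|u|\le2r$ and that, on a subset of $W$ of measure at least $3\mu(W)/4$, we have $|\Delta_tu(x,w)|>c$ for some $t<2r/c$. By Chebyshev's inequality,
\[
\mu\big(\{|\nabla u|\,\|w\|>c/4\}\big)\le 8\eps\|w\|\mu(W)/c\le\mu(W)/4.
\]
Since $\Delta_tu\to\langle\nabla u,\pi(w)\rangle$, there is a compact $W'\subseteq W$ with $\mu(W')\ge\mu(W)/4$ on which $\osc_{2r/c}u(\cdot,w)>3c/4$. Then $f_{j+1}:=f_j+u$ and $C_{j+1}:=C_j\cup W'$ satisfy \eqref{eq:ind}. As $\mu(C_{j+1})\ge\mu(C_j)+\kappa/4$ and $\mu(E)<\infty$, the process stops.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $(E_i,w_i,c_i)$ be countably many flexible triples. There is a Lipschitz $f:\G\to\R$ that, for every $i$ and $\mu$-almost every $x\in E_i$, is not differentiable at $x$ along any $w$ with $d(w,w_i)<c_i/12$.
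\end{proposition}

\begin{proof}
We first prove a local claim. Given a bounded open set $\Omega$ and $\theta>0$, there are a compact $K\subseteq\Omega$ with $\mu(\Omega\setminus K)\le\theta$ and a $3$-Lipschitz function $h$, smooth outside $K$, such that
\begin{equation}\label{eq:claim}
|h|\le\dist(\cdot,\G\setminus\Omega)^2,\qquad\osc h(x,w_i)\ge c_i/2\quad\text{for all $i$ and $\mu$-almost every }x\in K\cap E_i.
\end{equation}
Let $i(j)$ take each value $i$ infinitely often. Set $h_0:=0$, and choose an open $\Omega_0\Subset\Omega$ with $\mu(\Omega\setminus\Omega_0)\le\theta/2$. Suppose that $h_j$ is smooth and $3$-Lipschitz, with $|\nabla h_j|<1$ on $\Omega_j$. Apply Lemma \ref{lem:step} to the triple of index $i(j)$, with data $\Omega_j,\theta_j,h_j$, and call $h_{j+1}$ and $C_j$ the outcome. We have
\[
\mu\big(\Omega_j\cap\{|\nabla h_{j+1}|\ge1\}\big)\le\mu\big(\Omega_j\cap\{|\nabla h_j|>1-\theta_j^{1/2}\}\big)+\theta_j^{1/2},
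\]
and the right-hand side tends to $0$ with $\theta_j$. So, if $\theta_j\le2^{-j}$ is small enough, there is an open set $\Omega_{j+1}\Subset\Omega_j\cap\{|\nabla h_{j+1}|<1\}$ with $\mu(\Omega_j\setminus\Omega_{j+1})\le2^{-j-2}\theta$. We also let the $\theta_j$ decrease so fast that the uniform limit $h$ of the $h_j$ satisfies the first inequality in \eqref{eq:claim} and, by stability,
\[
\osc_{\theta_j}h(\cdot,w_{i(j)})>c_{i(j)}/2\quad\text{on }C_j,\text{ for all }j.
\]
The set $K:=\bigcap_j\Omega_j$ is compact, and $h=h_j$ outside $\Omega_j$, so $h$ is smooth outside $K$. Finally $\mu((K\cap E_{i(j)})\setminus C_j)\le2^{-j}$, and the Borel--Cantelli lemma gives \eqref{eq:claim}.

Now apply the claim recursively, with $\Omega=\{\|x\|<n\}\setminus(K_1\cup\dots\cup K_{n-1})$ and $\theta=2^{-n}$. We obtain disjoint compact sets $K_n$ that cover $\mu$-almost all of $\G$, and functions $f_n$. Set $f:=\sum_n2^{-n}f_n$, and let $x\in K_n$. For $m<n$ the function $f_m$ is smooth near $x$, and for $m>n$ we have $|f_m|\le d(x,\cdot)^2$. Hence, for $\mu$-almost every $x\in K_n\cap E_i$ and all $w$,
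\[
\osc f(x,w)=2^{-n}\osc f_n(x,w)\ge2^{-n}\big(c_i/2-6\,d(w,w_i)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
For $w\in\G$, $c>0$ and $n\ge1$ set
\[
E:=\{x\in B(e,n):\ \dist(w,\NN(\mu,x))>8c\}.
\]
This set is Borel. Indeed, the Lie algebra of $\NN(\mu,x)$ consists of the finite sums of vectors $\ad_{Y_1}\cdots\ad_{Y_j}P_x\xi$ with $j\ge 0$, so the distance above is an infimum of continuous functions of $P_x$. We prove that $(E,w,c)$ is flexible. The theorem then follows from Proposition \ref{prop:sum}, by letting $w$ range in a countable dense set and $c$ in the positive rationals.

Choose $0<b<c$ such that $\|w^{-1}yw\|\le c$ whenever $\|y\|\le b$. Set $R:=\|w\|+13c$, and fix an integer $L\ge(1+2R/b)^Q$. Given $\eps>0$, set $\eps':=\eps/(2L)$ and cover the set of the orthogonal projections in $\g_1$ with $k$ Borel sets of diameter at most $\eps'$. Let $K,\Omega,r$ be as in Definition \ref{def:flex}. There are a compact $K'\subseteq K$ with $\mu(K')\ge\eps/(2k)$ and a point $x_0\in K'$ such that $|P_x-P_{x_0}|\le\eps'$ on $K'$. Shrinking $\Omega$ to a neighbourhood of $K'$, we may assume $\mu(\Omega\setminus K')\le\eps'\mu(K')$.

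Let $p$ be the projection on the Carnot group $\bar\G:=\G/\NN(\mu,x_0)$, endowed with the quotient distance. Then $\|p(w)\|>8c$. Take a smooth $1$-Lipschitz function $\psi$ on $\bar\G$, supported in $B(e,6c)$, with $\psi(e)>4c$. For $y\in\bar\G$ with $\|y\|\le b$ we have $d(p(w),y\,p(w))\le c$, and so
\begin{equation}\label{eq:psi}
\psi(y)>3c,\qquad 7c<\|y\,p(w)\|\le\|w\|+c.
\end{equation}
Fix a small $t>0$ and a maximal $bt$-separated subset of $\bar\G$. By comparison of volumes, a ball of radius $Rt$ contains at most $L$ of its points. So it splits into $L$ subsets that are $Rt$-separated. For one of them, say $\{z_i\}$, the set
\[
W':=K'\cap\bigcup_ip^{-1}(B(z_i,bt))
\]
has measure at least $\mu(K')/L$. With a fixed $\zeta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $K'$, define
\[
g(x):=\frac t2\,\zeta(x)\sum_i\psi\big(\delta_{1/t}(z_i^{-1}p(x))\big).
\]
The summands have disjoint supports. If $t$ is small enough, then $|g|\le r$, $|\nabla g|\le1$, and by \eqref{eq:psi} we have $|\Delta_tg(\cdot,w)|>c$ on $W'$. On $K'$ we have $P_{x_0}\nabla g=0$, and thus $|P_x\nabla g|\le\eps'$. Therefore
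\[
\int|P_x\nabla g|\,d\mu\le2\eps'\mu(K')\le\eps\mu(W').
\]
This proves flexibility, with $\kappa=\eps/(2kL)$.
\end{proof}

\section{Blow-up analysis}\label{sec:blow}

\textbf{In this section $\mu$ is asymptotically doubling, and $x$ always denotes a doubling point.}

\medskip
We prove Theorem \ref{thm:D} in three steps. First we give a criterion for non-differentiability that involves only tangent measures. Next we deduce from it that the supports of the tangents are unions of cosets of $\V(\mu,x)$, which yields (i). Lastly we check the criterion for all the directions outside $\D(\mu,x)$, under the assumptions of (ii) and of (iii).

\begin{definition}[Free directions]\label{def:free}
Let $w\in\G$ and $c>0$. For $u\in C_c^\infty(\G)$ set $O_u:=\{y:|u(yw)-u(y)|>c\}$. We say that $w$ is \emph{$c$-free at $x$} if for every $\eps>0$ there are $\nu\in\Tan(\mu,x)$ and a $1$-Lipschitz $u\in C_c^\infty(\G)$ such that
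\[
\int|P_x\nabla u|\,d\nu<\eps\,\nu(O_u).
\]
We say that $w$ is \emph{free at $x$} if it is $c$-free at $x$ for some $c>0$.
\end{definition}

\begin{proposition}\label{prop:free}
There is a Lipschitz function that, at $\mu$-almost every $x$, is not differentiable along any direction that is free at $x$.
\end{proposition}

\begin{proof}
Fix $w$ and $c$. Let $\mathscr U$ be a countable family of $1$-Lipschitz functions in $C_c^\infty(\G)$ that contains, for each integer $R$, a $C^1$-dense subset of those supported in $B(e,R)$. For $u\in\mathscr U$ and $m\ge1$ define the Borel function
\[
\Lambda_{u,m}(x):=\limsup_{\mathbb Q\ni t\to0^+}\Big(\frac1m\,\mu_{x,t}(O_u)-\int|P_x\nabla u|\,d\mu_{x,t}\Big).
\]
Let $E$ be the set of the doubling points $x\in B(e,n)$ such that for every $m$ there is $u\in\mathscr U$ with $\Lambda_{u,m}(x)>0$. The inequality in Definition \ref{def:free} is strict and $O_u$ is open, so $E$ contains all the points of $B(e,n)$ at which $w$ is $c$-free.

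We show that $(E,w,c)$ is flexible. Given $\eps>0$, fix an integer $m\ge1/\eps$. For $u\in\mathscr U$ choose $R_u$ with $\supp u\cup O_u\cup O_uw\subseteq B(e,R_u)$. The set $E$ is the countable union of the sets
\[
E_{u,l}:=\Big\{x\in E:\ \Lambda_{u,m}(x)>1/l,\ \ \limsup_{t\to0}\mu_{x,t}(B(e,R_u))<l\Big\}.
\]
Choose $k$ of them that cover $E$ up to measure $\eps/2$, and let $l_0$ be the largest of their indices $l$. If $K,\Omega,r$ are as in Definition \ref{def:flex}, then one of these sets satisfies $\mu(K\cap E_{u,l})\ge\eps/(2k)$.

Set $g_{x,t}:=t\,u\circ\Phi_{x,t}$ and $W_{x,t}:=K\cap\Phi_{x,t}^{-1}(O_u)$. Then $|\Delta_tg_{x,t}(\cdot,w)|>c$ on $W_{x,t}$. Let $x\in K\cap E_{u,l}$ be a density point of $K$ and a Lebesgue point of $y\mapsto P_y$. There are arbitrarily small $t$ for which
\[
\int|P_y\nabla g_{x,t}(y)|\,d\mu(y)+\frac{\mu(B(x,R_ut))}{l^2}\le\frac{\mu(W_{x,t})}m.
\]
By Vitali's theorem we find finitely many disjoint balls $B(x,R_ut)\subseteq\Omega$ of this kind, with $t\|u\|_\infty\le r$ and with total measure at least $\eps/(4k)$. Let $g$ be the sum of the corresponding functions $g_{x,t}$. By the choice of $R_u$, the set $W$ of Definition \ref{def:flex} contains the disjoint sets $W_{x,t}$. Summing the last inequality over the balls we get flexibility, with $\kappa=\eps/(4kl_0^2)$.

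If $w$ is $c$-free and $d(w,w')<c$, then $w'$ is $c'$-free for all $0<c'\le c-d(w,w')$. So we conclude by Proposition \ref{prop:sum}, with $w$ in a countable dense set and $c$ rational.
\end{proof}

\begin{lemma}\label{lem:hole}
If $Sw\not\subseteq S$ for some $S\in\mathscr S(\mu,x)$, then $w$ is free at $x$. As a consequence, for $\mu$-almost every $x$ we have $S\,\V(\mu,x)=S$ for all $S\in\mathscr S(\mu,x)$.
\end{lemma}

\begin{proof}
Let $S=\supp\nu$, and let $y\in S$ be such that $yw\notin S$. Take a $1$-Lipschitz $u\in C_c^\infty(\G\setminus S)$ with $u(yw)>0$, and set $c:=u(yw)/2$. Then $\nabla u=0$ on $S$, while $\nu(O_u)>0$ because $y\in O_u$. So $w$ is $c$-free. By Proposition \ref{prop:free} and Theorem \ref{thm:DMMPR}, at $\mu$-almost every $x$ no element of $\V(\mu,x)$ is free. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(i)]
Let $a$ be given by Theorem \ref{thm:DMMPR}. By the theorems of Lusin and Egorov, $\mu$-almost all of $\G$ is covered by countably many compact sets $K$ on which $a$ and $y\mapsto P_y$ are continuous, and on which
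\[
\Delta_tf(y,\exp\xi)\to\langle a(y),\xi\rangle,\qquad\text{uniformly for }y\in K,\ \xi\in V(\mu,y),\ |\xi|\le1.
\]
Fix a density point $x$ of such a $K$ at which the second part of Lemma \ref{lem:hole} holds. Let $t_j\to0$. Along a subsequence, $\mu_{x,t_j}$ converges to a measure with support $S\in\mathscr S(\mu,x)$, and $\Delta_{t_j}f(x,\cdot)-\langle a(x),\pi(\cdot)\rangle$ converges locally uniformly to a Lipschitz function $h$ with $h(e)=0$.

Let $y\in S$ and $\xi\in V(\mu,x)$. Since $x$ is a density point, there are $x_j\in K$ with $\Phi_{x,t_j}(x_j)\to y$. Hence
\[
h(y\exp\xi)-h(y)=\lim_j\Delta_{t_j}f(x_j,\exp P_{x_j}\xi)-\langle a(x),\xi\rangle=0.
\]
By Lemma \ref{lem:hole} we have $y\exp\xi\in S$, so we can iterate, and $h$ is constant on $y\V(\mu,x)$. The maximality of $d_S$ now gives $|h(y)-h(y')|\le\mathrm{Lip}(h)\,d_S(y,y')$ for all $y,y'\in\G$. Thus $h$ vanishes on $\D(\mu,x)$. The sequence $t_j$ was arbitrary and $\D(\mu,x)$ is invariant under dilations, so the statement follows.
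\end{proof}

The next lemma turns an invariant function on a tangent into the compactly supported functions required by Definition \ref{def:free}. The point is that the constant $c$ does not deteriorate as the cutoff is sent to infinity.

\begin{lemma}\label{lem:cut}
Let $S\in\mathscr S(\mu,x)$, $w\in\G$ and $a>0$. Let $\rho:\G\to[0,\infty)$ be $1$-Lipschitz, with $\rho(y_0)=0$ for some $y_0\in S$. Assume that
\begin{itemize}
\item[(a)] for every Lipschitz curve $\gamma$ we have $|(\rho\circ\gamma)'|\le|\dot\gamma-P_x\dot\gamma|$ almost everywhere on $\gamma^{-1}(S)$;
\item[(b)] $\rho(yw)\ge a$ for every $y\in S$ with $\rho(y)\le a$.
\end{itemize}
Then $w$ is free at $x$.
\end{lemma}

\begin{proof}
Let $S=\supp\nu$, let $q$ be as in \eqref{eq:growth}, and fix an integer $J\ge2q$. For $0<\eps<1$ and $0\le j\le J$ set
\[
\rho_\eps:=\rho+\eps\,d(y_0,\cdot),\qquad b_j:=\frac a2+\frac{ja}{2J},\qquad A_j:=\{\rho_\eps\le b_j\}.
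\]
We have $B(y_0,a/4)\subseteq A_0$ and $A_J\subseteq B(y_0,a/\eps)$. Hence $\nu(A_0)>0$ and $\nu(A_J)\le C\eps^{-q}\nu(A_0)$, with $C\ge1$ independent of $\eps$. So there is $j<J$ such that
\[
\nu(A_{j+1})\le C\eps^{-1/2}\nu(A_j).
\]
The function $g:=\frac12(b_{j+1}-\rho_\eps)^+$ is $1$-Lipschitz and is supported in $A_{j+1}$. By (a), it satisfies \eqref{eq:ug} with $\sigma=\nu$, $P=P_x$ and $\varrho=\eps\mathbf 1_{A_{j+1}}$. By (b), for $y\in A_j\cap S$ we have $g(yw)=0$, while $g(y)\ge a/(4J)$.

Let $u$ be given by Lemma \ref{lem:flat} with $\theta:=\min\{a/(16J),\eps\nu(A_j)\}$, and set $c:=a/(16J)$. Then $u/2$ is $1$-Lipschitz, $A_j\cap S\subseteq O_{u/2}$, and
\[
\int|P_x\nabla(u/2)|\,d\nu<\eps\,\nu(A_{j+1})\le C\eps^{1/2}\,\nu(O_{u/2}).
\]
Since $c$ and $C$ do not depend on $\eps$, the direction $w$ is $c$-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(ii)]
Fix $x$ at which the second part of Lemma \ref{lem:hole} holds, write $P:=P_x$, and let $w\notin\D(\mu,x)$. By Proposition \ref{prop:free} it suffices to prove that $w$ is free at $x$. There are $S\in\mathscr S(\mu,x)$ and $y_0\in S$ with $d_S(y_0,y_0w)>0$. By Lemma \ref{lem:hole} we may assume $Sw\subseteq S$.

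If $\pi(w)\notin V(\mu,x)$, we apply Lemma \ref{lem:cut} with $\rho(y):=|\pi(y)-P\pi(y)|$, with base point $e$, and with $a:=\rho(w)/2$.

Otherwise $w=zv$, with $v:=\exp\pi(w)\in\V(\mu,x)$ and $z\in\exp\g_2$ central, and $Sz=Swv^{-1}\subseteq S$. We apply Lemma \ref{lem:cut} with $\rho:=d_S(y_0,\cdot)$ and $a:=\rho(y_0w)/2$. Let us check (b). The pseudodistance $(y,y')\mapsto d_S(yz,y'z)$ is bounded by $d$, because $z$ is central. It vanishes on the pairs $(y,yv')$ with $y\in S$ and $v'\in\V(\mu,x)$, because $Sz\subseteq S$. By maximality it is bounded by $d_S$. Therefore, for $y\in S$,
\[
\rho(yw)=\rho(yz)\ge\rho(y_0z)-d_S(y_0z,yz)\ge\rho(y_0w)-\rho(y).
\]
Let us check (a). For almost every $\tau\in\gamma^{-1}(S)$ the function $\rho\circ\gamma$ is differentiable at $\tau$, the limit \eqref{eq:pansu} holds, and $\gamma(\tau+t)\in S$ for a sequence of values $t\to0^+$. Set $\xi:=\dot\gamma(\tau)$ and $v_t:=\exp(tP\xi/2)$. In step two the Baker--Campbell--Hausdorff formula gives $v_1^{-1}\exp(\xi)\,v_1^{-1}=\exp(\xi-P\xi)$. So, along that sequence,
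\[
|\rho(\gamma(\tau+t))-\rho(\gamma(\tau))|\le d\big(\gamma(\tau)v_t,\gamma(\tau+t)v_t^{-1}\big)=t\,|\xi-P\xi|+o(t).\qedhere
\]
\end{proof}

For the last item we need an algebraic lemma. Its proof is the classical argument for the Mautner phenomenon, see \cite{Moore}.

\begin{lemma}\label{lem:mautner}
Let $\D\subseteq\W$ be homogeneous subgroups. Suppose that $\D$ is the zero set of a continuous function $\phi:\W\to\R$ with $\phi(hyh')=\phi(y)$ for all $h,h'\in\D$ and $y\in\W$. Then $\D$ is normal in $\W$.
\end{lemma}

\begin{proof}
Let $\mathfrak d\subseteq\mathfrak w$ be the Lie algebras. We divide by the largest graded ideal of $\mathfrak w$ contained in $\mathfrak d$; the function $\phi$ passes to the quotient. So we may assume that $\mathfrak d$ contains no nonzero graded ideal, and we must prove that $\mathfrak d=0$.

If not, take a nonzero homogeneous $X\in\mathfrak d$ of maximal degree. It is not central, so there is a homogeneous $Y\in\mathfrak w$ with $[X,Y]\ne0$. Let $m\ge1$ be maximal with $Z:=\ad_X^mY/m!\ne0$. As $t\to\infty$,
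\[
\exp(tX)\exp(t^{-m}Y)\exp(-tX)=\exp\big(t^{-m}e^{t\ad_X}Y\big)\to\exp Z.
\]
Hence $\phi(\exp Z)=\lim_{t\to\infty}\phi(\exp(t^{-m}Y))=0$, and $Z\in\mathfrak d$. But $Z$ is homogeneous and has larger degree than $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(iii)]
Fix $x$ with $\mathscr S(\mu,x)=\{\W\}$ at which the second part of Lemma \ref{lem:hole} holds. Write $\V,\D,P$ for $\V(\mu,x),\D(\mu,x),P_x$. By that lemma $\V\subseteq\W$. Set $\NN:=\NN_\W(\V)$ and $\rho:=\dist(\cdot,\NN)$.

The function $\rho$ is $1$-Lipschitz and invariant under left multiplication by $\NN$. Since $y\V\subseteq\NN y$ for $y\in\W$, it is constant on these cosets. Hence $\rho\le d_\W(e,\cdot)$, and $\D\subseteq\NN$. On the other hand $d_\W$ is invariant under left multiplication by $\W$. So $\D$ is the zero set of $\phi:=d_\W(e,\cdot)$, and on $\W$ we have $\phi(yy')\le\phi(y)+\phi(y')$ and $\phi(y^{-1})=\phi(y)$. It follows that $\D$ is a homogeneous subgroup and that Lemma \ref{lem:mautner} applies. Thus $\D$ is normal in $\W$ and contains $\V$, so $\D=\NN$.

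By Proposition \ref{prop:free}, it remains to prove that every $w\notin\NN$ is free at $x$. We apply Lemma \ref{lem:cut} to $\rho$, with $y_0=e$. If $\rho(y)\le a$, then $y\in\NN y'$ with $\|y'\|\le a$, and $\rho(yw)=\rho(y'w)$. As $\rho(w)>0$, condition (b) holds for small $a$ by continuity. As for (a), by \eqref{eq:pansu} we have $\xi:=\dot\gamma(\tau)\in\mathrm{Lie}(\W)$ for almost every $\tau\in\gamma^{-1}(\W)$. Since $P\xi$ belongs to the ideal $\mathrm{Lie}(\NN)$,
\[
\gamma(\tau)\exp(t\xi)\in\NN\,\gamma(\tau)\exp\big(t(\xi-P\xi)\big).
\]
Together with \eqref{eq:pansu}, this gives $|\rho(\gamma(\tau+t))-\rho(\gamma(\tau))|\le t|\xi-P\xi|+o(t)$.
\end{proof}

\section{Comparison with the decomposability bundle}

We now prove Corollary \ref{cor:fail}, and we illustrate the possible positions of $\D(\mu,x)$ between $\V(\mu,x)$ and $\NN(\mu,x)$.

\begin{proof}[Proof of Corollary \ref{cor:fail}]
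Use exponential coordinates $x_1,\dots,x_n$ adapted to the stratification, such that the first $m$ basis vectors span $\g_1$ and the first $k$ span $V$. Let $\lambda$ be a singular doubling measure on $\R$, see \cite{BA}, and set
\[
\mu_1:=\mathcal L^k\otimes\lambda^{\otimes(m-k)},\qquad\mu:=\mu_1\otimes\mathcal L^{n-m}.
\]
Left and right translations of $\G$ act as Euclidean translations on the first $m$ coordinates, and they preserve the Lebesgue measure on the fibres of $\pi$. Hence $\mu(B(x,r))$ is comparable to $r^{Q-m}\mu_1(B(\pi(x),r))$, and $\mu$ is doubling. In particular all its tangent measures have support $\G$.

For $\xi\in V$ the right translation by $\exp(\tau\xi)$ preserves $\mu$. So the curves $\tau\mapsto x\exp(\tau\xi)$, with $x$ distributed according to $\mu\llcorner B(e,R)$, form a plan with $m_\eta\ll\mu$. Thus $V\subseteq V(\mu,x)$ almost everywhere. Conversely, let $Z\subseteq\R$ be a Lebesgue null Borel set that carries $\lambda$. For $k<i\le m$ the set $\{x_i\in Z\}$ has full $\mu$-measure, and the $i$-th coordinate of a Lipschitz curve has derivative zero at almost every time at which it belongs to $Z$. By minimality $V(\mu,x)\subseteq V$ almost everywhere.

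Theorem \ref{thm:D} now gives the first assertion. If $\G$ is not Abelian, choose $X,Y\in\g_1$ with $[X,Y]\ne0$ and take $V=\R X$; then $\exp[X,Y]\in\NN_\G(\V)\setminus\V$. If $\G$ is Abelian, then $\NN(\mu,x)=\V(\mu,x)$ for every $\mu$, and Theorem \ref{thm:N} applies.
\end{proof}

\begin{remark}[Haar measures of subgroups]
Let $\mu$ be a Haar measure of a homogeneous subgroup $\W$. Then $V(\mu,x)=\mathrm{Lie}(\W)\cap\g_1$, by \eqref{eq:pansu} and by the plans used above. If $\W$ is generated by this subspace, then $\D(\mu,x)=\V(\mu,x)=\W$. So two measures can have the same decomposability bundle and different optimal bundles. In the Engel group, where $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$, the choice $\mathrm{Lie}(\W)=\mathrm{span}\{X_1,X_3,X_4\}$ makes both inclusions strict:
\[
\V(\mu,x)=\exp(\R X_1),\qquad\D(\mu,x)=\exp(\mathrm{span}\{X_1,X_4\}),\qquad\NN(\mu,x)=\W.
\]
\end{remark}

\begin{remark}[Tangents that are not subgroups]
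In the first Heisenberg group, with horizontal basis $X,Y$, let $\mu=\mathcal L^1\otimes\lambda\otimes\mathcal L^1$, where $\lambda$ is the standard measure on the ternary Cantor set. As above, $\mu$ is asymptotically doubling and $V(\mu,x)=\R X$. Each $S\in\mathscr S(\mu,x)$ has the form $\{x_2\in C\}$, where $C$ has no isolated points. Hence for $y\in S$ there are arbitrarily small $\eps\ne0$ with $y\exp(\eps Y)\in S$. The identity
\[
\exp(tX)\exp(\eps Y)\exp(-tX)\exp(-\eps Y)=\exp(t\eps[X,Y])
\]
then gives $d_S(y,y\exp(t\eps[X,Y]))\le2|\eps|$ for all $t\in\R$. So $\D(\mu,x)$ is the vertical plane $\{x_2=0\}$. If instead $\lambda$ is a Dirac mass, then $\D(\mu,x)=\exp(\R X)$ by the previous remark.
\end{remark}

We close with a directional form of the converse of Pansu's theorem of \cite{DMMPR}.

\begin{corollary}
Let $\mu$ be a Radon measure on $\G$. Suppose that, for every Lipschitz $f:\G\to\R$ and $\mu$-almost every $x$, the directions along which $f$ is differentiable at $x$ have projections that span $\g_1$. Then $\mu$ is absolutely continuous with respect to the Haar measure.
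\end{corollary}

\begin{proof}
Apply the assumption to the function of Theorem \ref{thm:N}. Since $\pi(\NN(\mu,x))=V(\mu,x)$, we get $V(\mu,x)=\g_1$ almost everywhere, and we conclude by Theorem \ref{thm:DMMPR}.
\end{proof}

\end{document}
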